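# TBA equations and exact WKB periods for Laguerre–Pólya potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the TBA equations of Ito, Mariño and Shu from polynomials with real turning points to entire potentials of the Laguerre–Pólya class, which may have infinitely many turning points of any multiplicity. We prove that the exact WKB periods are the minimal solution of a TBA system on a finite, half-infinite or doubly infinite chain, and we find the sharp growth exponent below which the solution is unique. Conversely, every such system with non-negative masses, not all zero, comes from a potential of this class, unique up to an affine change of variable. Two examples are worked out. The Gaussian potential gives a sharp bound on quantum corrections, valid for all $\hbar$ and independent of the number of turning points. Periodic potentials lead to an exact band condition for Hill's equation with any number of wells per period.

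## 1 Introduction

The WKB periods of a one-dimensional Schrödinger equation are divergent series in $\hbar$. Their Borel sums jump across rays in the $\hbar$-plane, and the jump of one period is a function of the others [1, 2]. Voros proposed to recover the periods from these jumps and from their classical limits. For monomial potentials, the ODE/IM correspondence of Dorey and Tateo [3] does this by means of integral equations of TBA type.

Ito, Mariño and Shu [4], building on [5–7], obtained such equations for general polynomial potentials. When the turning points are real and simple, their system is

$$
\epsilon_a(\theta)=m_ae^{\theta}-\int_{\mathbb R}\frac{L_{a-1}(\theta')+L_{a+1}(\theta')}{\cosh(\theta-\theta')}\frac{d\theta'}{2\pi},\qquad L_a=\log\left(1+e^{-\epsilon_a}\right). \tag{1.1}
$$

Here $e^\theta=1/\hbar$, the index $a$ labels the intervals between turning points, and the masses $m_a$ are the classical periods. Later work systematized the wall-crossing to complex turning points [8] and added a regular singularity [9, 10]. TBA equations are also known for particular transcendental potentials, notably the Mathieu potential [11–14] and the exponentials times polynomials of the Kondo problem (see [15, 16] and references therein). The extension to Hill's equation was listed as an open problem in [14].

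All these systems have finitely many independent masses. For general moduli, their derivations also assume that certain Wronskians have no zeros in a half-plane. Allegretti [17] solved the Riemann–Hilbert problem rigorously for meromorphic potentials on compact surfaces, but with poles allowed, and the integral equations are treated as a conjecture in [18]. The existence and uniqueness theorem of Hilfiker and Runkel [19] needs a finite incidence matrix of spectral radius below two, so it covers neither infinite nor periodic chains.

Here we treat the closure of the real-rooted polynomials, which is the Laguerre–Pólya class. It contains periodic, quasi-periodic and Gaussian potentials. We prove the following.

1. For every such potential, apart from pure powers and pure exponentials, the exact periods satisfy (1.1) on a possibly infinite chain. Between simple turning points they are the Borel sums of the WKB series, for all $\operatorname{Re}\hbar>0$.
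2. They form the minimal solution of (1.1). It is the only solution with $L_a(\theta)=O((1+|a|+|\theta|)^\nu)$ for some $\nu<1/2$, and uniqueness can fail at $\nu=1/2$.
3. Every sequence of non-negative masses, not all zero, comes from exactly one potential in the class, up to an affine change of variable.

The third statement is an analogue, for periods, of the MacLane–Vinberg theorem on critical values (see [20]), and our proof borrows the idea of gluing a surface from the data. To exclude zeros we use Hille's Green transform [21] and a functional relation, in the spirit of [22], together with a deformation argument. What allows us to pass to infinitely many turning points is that the inverse of the classical action is univalent. This gives WKB estimates with absolute constants.

Section 2 constructs the exact WKB solutions, and section 3 proves the three statements. Sections 4 and 5 apply them to the Gaussian potential and to periodic potentials. Section 6 lists open problems. Appendix A matches the exact periods with the perturbative series.

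## 2 The exact WKB method for entire potentials

### 2.1 Masses and quantum periods

We write the Schrödinger equation as

$$
-\hbar^2\psi''+Q(q)\psi=0,\qquad Q=V-E,\qquad \lambda=1/\hbar=e^\theta, \tag{2.1}
$$

and use $\lambda$ and $\theta$ interchangeably as arguments. A *potential* will mean a function

$$
Q(q)=c\,q^ke^{-\sigma q^2+bq}\prod_j\left(1-\frac q{x_j}\right)e^{q/x_j},
$$

with $c\ne0$, $b$ and $x_j$ real, $\sigma\ge0$ and $\sum x_j^{-2}<\infty$. By the Laguerre–Pólya theorem [23, ch. VIII], these are exactly the non-zero locally uniform limits of real polynomials with only real zeros. We call a non-constant real polynomial *simple* if its zeros are real and distinct. Every potential is a limit of simple polynomials.

List the zeros with multiplicity as $\dots\le q_a\le q_{a+1}\le\dots$. If the list terminates, continue it with $+\infty$ on the right and $-\infty$ on the left. Let $I_a=(q_a,q_{a+1})$, and choose the labels so that $Q_a=(-1)^aQ$ is positive on $I_a$. The masses are

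$$
m_a=2\int_{I_a}|Q|^{1/2}dq\in[0,\infty].
$$

If an unbounded interval has infinite mass, we discard the labels beyond it. The remaining labels form an interval $\bar A\subset\mathbb Z$, and we put $A=\{a\in\bar A:m_a<\infty\}$. Thus a multiple zero gives massless nodes, and an unbounded interval of finite mass is followed by infinitely many massless nodes.

We call $Q$ *admissible* if $m_a>0$ for some $a\in A$. This excludes only $c(q-x)^k$ and $ce^{bq}$. The masses are invariant under

$$
Q(q)\to s^2Q(sq+t),\qquad s>0,\quad t\in\mathbb R. \tag{2.2}
$$

A shift of the labels, with $Q\to-Q$ if the shift is odd, only renumbers the $Q_a$. We may therefore give the label $0$ to any non-empty interval. On the upper half-plane $\mathbb H$, powers of $Q_a$ are defined by the branch $\log Q_a=\log Q_0+i\pi a$, which is real on $I_a$.

It is convenient to study the family

$$
\psi''=-\lambda^2Q_a\psi. \tag{2.3}
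$$

For odd $a$ this is (2.1), and for even $a$ it is (2.1) with $\hbar\to i\hbar$. Its formal solutions are $P_a^{-1/2}\exp(\pm i\lambda\int P_a\,dq)$, where the series $P_a(q,\lambda)=Q_a^{1/2}+O(\lambda^{-2})$ solves

$$
P_a^2=Q_a+\lambda^{-2}P_a^{1/2}\big(P_a^{-1/2}\big)''.
$$

If both ends of $I_a$ are simple zeros, let $\gamma_a$ be a clockwise loop around $I_a$. The quantum period is

$$
\Pi_a(\hbar)=\oint_{\gamma_a}P_a(q,i\lambda)\,dq=m_a+\sum_{n\ge1}m_a^{(n)}\hbar^{2n}. \tag{2.4}
$$

For even $a$ it is the tunnelling period. For odd $a$ it is the period of a well with $\hbar^2\to-\hbar^2$, as in [4].

### 2.2 Flat coordinates

We construct, for every potential and every $a\in\bar A$, a holomorphic map $F_a:\mathbb H\to\mathbb H$ and an interval $J_a=(\alpha_a,\beta_a)$ of length $m_a/2$, with these properties.

- **(F1)** $F_a'=Q_a^{-1/2}(F_a)$ and $|\operatorname{Im}\log Q_a(F_a)|\le2\pi$. In particular $w_a\circ F_a=\mathrm{id}$ for a primitive $w_a$ of $Q_a^{1/2}$, so $F_a$ is univalent.
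- **(F2)** If $m_a>0$, then $F_a$ extends by reflection to a univalent function on $D_a=(\mathbb C\setminus\mathbb R)\cup J_a$, which maps $J_a$ onto $I_a$.
- **(F3)** $F_{a+1}(\alpha_{a+1}+iz)=F_a(\beta_a+z)$ for $0<\arg z<\pi/2$.
- **(F4)** Let simple polynomials $Q^{[n]}$ tend to $Q$, labelled so that $I_0^{[n]}\to I_0\neq\emptyset$. Then $m_a^{[n]}\to m_a$, and $F_a^{[n]}\to F_a$ locally uniformly for suitable real origins of the coordinates.

Suppose first that $Q$ is a simple polynomial. Let $w_a$ be a primitive that is real on $I_a$, and put $J_a=w_a(I_a)$. For $x\in I_a$ and $0<\eta<\pi$, solve $\dot q=e^{i\eta}Q_a^{-1/2}$ with $q(0)=x$. The angle $\chi=\arg\dot q=\eta-\frac12\operatorname{Im}\log Q_a$ obeys

$$
\dot\chi=-\tfrac12\operatorname{Im}\left(\dot q\,Q'/Q\right).
$$

Since $\operatorname{Im}(Q'/Q)<0$ on $\mathbb H$, this is positive at $\chi=0$ and negative at $\chi=\pi$. Therefore

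$$
0<\arg\dot q<\pi \tag{2.5}
$$

at all times. The trajectory moves away from the real axis, so $|Q|$ stays bounded below and the trajectory exists forever.

The inverse of $w_a$ thus continues along every ray from $w_a(x)$ into $\mathbb H$. This defines $F_a$ and gives (F1) and (F2). Next, $w_{a+1}-\alpha_{a+1}=i(w_a-\beta_a)$. Near the simple zero $q_{a+1}$, the function $z=w_a-\beta_a$ maps the upper half-plane conformally onto the corner $-\pi/2<\arg z<\pi$. Its local inverse agrees with both sides of (F3), which proves (F3).

Now let $Q^{[n]}\to Q$ as in (F4). By Hurwitz's theorem $q_a^{[n]}\to q_a$. Normalize $F_0^{[n]}(0)=x\in I_0$. Univalent functions with bounded value and derivative at one point form a normal family, by Koebe's theorem [24]. Any limit of the $F_0^{[n]}$ is fixed by the differential equation in (F1), so $F_0^{[n]}\to F_0$.

Suppose inductively that $F_a^{[n]}\to F_a$ on $\mathbb H$. Then $w_a^{[n]}\to w_a$ on $\mathbb H\cup I_a$. Let the open interval $\hat J$ be a subsequential limit of $J_a^{[n]}$. It contains $w_a(I_a)$. If it is non-empty, Koebe's theorem extends the convergence across $\hat J$. There the limit is real, takes values in $[q_a,q_{a+1}]$ and satisfies $F_a'^2Q_a(F_a)=1$, so it maps $\hat J$ into $I_a$. Hence $\hat J=w_a(I_a)$, which gives (F2) and $m_a^{[n]}\to m_a$.

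If $a+1\in\bar A$, then $\beta_a$ is finite. Taking $\alpha^{[n]}_{a+1}=0$, property (F3) shows that $F^{[n]}_{a+1}$ converges on a quadrant. By Vitali's theorem it converges on $\mathbb H$. The same induction runs to the left. Properties (F1) and (F3) pass to the limit and show that it does not depend on the approximation.

### 2.3 Exact WKB solutions

The substitution $q=F_a(w)$, $\psi=Q_a^{-1/4}\phi(w)$ turns (2.3) into

$$
\phi''=(-\lambda^2+U_a)\phi,\qquad U_a=-\tfrac12\{F_a,w\}=-Q_a^{-3/4}\,\partial_q^2\,Q_a^{-1/4}.
$$

It preserves the Wronskian $W(f,g)=fg'-f'g$. Let $\delta(w)$ be the distance from $w$ to $\partial D_a$, or to $\mathbb R$ if $m_a=0$. The Bieberbach and Kraus–Nehari inequalities [24], applied on the disc of radius $\delta$ about $w$, give

$$
|F_a''/F_a'|\le4/\delta,\qquad |U_a|\le3/\delta^2. \tag{2.6}
$$

Let $\Lambda=\{\lambda\ne0:\operatorname{Re}\lambda\ge0\}$. For $\lambda\in\Lambda$ we solve by iteration

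$$
h(w)=1+\int_0^\infty\frac{e^{-2\lambda t}-1}{2\lambda}\,U_a(w+it)\,h(w+it)\,dt .
$$

The kernel is bounded by $1/|\lambda|$, so

$$
|h-1|,\ |h'/\lambda|\le e^{\rho/|\lambda|}-1,\qquad \rho(w)=\int_0^\infty|U_a(w+it)|\,dt\le\frac3{\operatorname{Im}w}. \tag{2.7}
$$

Then $u_a(q,\lambda)=Q_a^{-1/4}e^{i\lambda w}h(w)$ solves (2.3) and extends to an entire function of $q$. We define

$$
v_a(q,\lambda)=\overline{u_a(\bar q,\bar\lambda)},\qquad T_a=\frac{W(v_a,u_a)}{2i\lambda},\qquad Y_a=e^{-\epsilon_a}=e^{-m_a\lambda}\,T_{a-1}T_{a+1}\quad(a\in A). \tag{2.8}
$$

The $\epsilon_a$ are the exact periods. We put $L_a=\log(1+Y_a)$ for $a\in A$, and $L_a=0$ otherwise.

The function $T_a$ is continuous on $\Lambda$, holomorphic in its interior, and independent of the origin of $w$. It satisfies $T_a(\bar\lambda)=\overline{T_a(\lambda)}$. We need three further facts.

First, at a point of $J_a$ at distance $\delta_0$ from its ends, (2.6) gives $\rho\le3\pi/(2\delta_0)$. Evaluating the Wronskian there with (2.7), we find $|T_a-1|\le e^{3\rho/|\lambda|}-1$. Hence

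$$
|T_a-1|\le\exp\left(\frac{18\pi}{m_a|\lambda|}\right)-1, \tag{2.9}
$$

and $T_a\equiv1$ if $m_a=\infty$.

Second, in the situation of (F4), dominated convergence in the series for $h$ shows that the Cauchy data of $u_a^{[n]}$ converge. Thus

$$
T_a^{[n]}\to T_a\quad\text{uniformly on compact subsets of }\Lambda. \tag{2.10}
$$

Third, $T_a$ is invariant under (2.2), and $T_a[\tau^2Q](\lambda)=T_a[Q](\tau\lambda)$ for $\tau>0$.

## 3 TBA equations and the ODE/IM correspondence for infinite chains

### 3.1 From masses to potentials

We first show that the masses determine an admissible potential. Take one copy of $\mathbb H$ for each $a\in\bar A$, and glue consecutive copies along the quadrants in (F3). The result is a connected Riemann surface $S$ that depends only on the masses. The $F_a$ combine into a local biholomorphism $F:S\to\mathbb H$, and we claim that $F$ is proper.

By (F3), $S$ is covered by the cells

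$$
C_a=\{w\in\mathbb H:\operatorname{dist}(\operatorname{Re}w,[\alpha_a,\beta_a])\le\operatorname{Im}w\}.
$$

Suppose $F(s_k)\to q_*\in\mathbb H$. On the image of $C_a$ we have $|\operatorname{Im}\log Q_0+\pi a|\le2\pi$, so only finitely many cells occur. We may assume $s_k\in C_a$ for a fixed $a$. Then $s_k=w_a(F(s_k))$ tends to $w_*=w_a(q_*)$, and we must exclude $w_*\in[\alpha_a,\beta_a]$.

In that case $F_a$ agrees near $w_*$ with the local inverse of $w_a$ at $q_*$, whose values lie in $\mathbb H$. If $m_a>0$ this contradicts (F2). If $m_a=0$, then (F3) produces the same situation at an end of $J_{a\pm1}$, and after finitely many steps we reach a positive mass. This proves the claim.

A proper local biholomorphism is a covering, so $F$ is biholomorphic. If $\tilde Q$ has the same masses, $G=\tilde F\circ F^{-1}$ is therefore a Möbius automorphism of $\mathbb H$, and $G'^2\tilde Q(G)=Q$. A finite pole of $G$ would force $\tilde Q(q)=O(q^{-4})$ at infinity, which is impossible for a non-zero entire function. So $G$ is affine, and $Q$ and $\tilde Q$ are related by (2.2).

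For existence we need a compactness property. Let $Q^{[n]}$ be simple polynomials with $m_0^{[n]}\to m_0\in(0,\infty)$. Centre $J_0^{[n]}$ at $0$, and use (2.2) to arrange $F_0^{[n]}(0)=0$ and $Q^{[n]}(0)=1$. By (2.6), the first two derivatives of $Q^{[n]}$ at $0$ are bounded. Dropping the superscript, we have $\sum x_j^{-2}=Q'(0)^2-Q''(0)$, and the inequality $|(1-z)e^z|\le e^{|z|^2/2}$ gives

$$
|Q(q)|\le\exp\Big(|Q'(0)||q|+\tfrac12|q|^2\sum x_j^{-2}\Big).
$$

A subsequence therefore converges to a potential. By (F4), its masses are the limits of the $m_a^{[n]}$.

Simple polynomials of degree $r+1$, with $q_1=0$, $q_2=1$ and fixed sign, are parametrized by an open subset of $\mathbb R^r$. Their mass map to $(0,\infty)^r$ is continuous and injective, so its image is open by invariance of domain. The image is also closed, by the compactness property. Hence the map is onto.

Finally, take any interval $A\subset\mathbb Z$ and finite masses $m_a\ge0$ with $m_0>0$. Choose simple polynomials with

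$$
A^{[n]}=A\cap[-n,n],\qquad m_a^{[n]}=m_a+1/n. \tag{3.1}
$$

A normalized subsequence converges to a potential with the given masses. We have proved:

*The masses give a bijection between labelled admissible potentials modulo (2.2) and non-zero sequences of finite non-negative numbers indexed by an interval of $\mathbb Z$. Every admissible potential is, up to (2.2), a limit of a subsequence of the polynomials (3.1).*

### 3.2 Functional relations and absence of zeros

Fix $a\in A$ and $\lambda>0$. The functions $f=u_a(\cdot,i\lambda)$, $g=u_a(\cdot,-i\lambda)$ and $u_{a\pm1}(\cdot,\lambda)$ all solve the real equation $\psi''=\lambda^2Q_a\psi$. Along $\arg z=\pi/4$ in (F3), both $f$ and $u_{a+1}$ behave like multiples of $Q_a^{-1/4}e^{-\lambda z}$, so their Wronskian vanishes. The same holds for $g$ and $u_{a-1}$. Comparing leading terms gives

$$
u_{a+1}=e^{-i\pi/4+i\lambda\alpha_{a+1}+\lambda\beta_a}f,\qquad u_{a-1}=e^{i\pi/4+i\lambda\beta_{a-1}-\lambda\alpha_a}g. \tag{3.2}
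$$

Write $f^*(q)=\overline{f(\bar q)}$. From (2.7), (2.8) and (3.2) we obtain

$$
\begin{gathered}
W(g,f)=-2\lambda,\qquad W(g^*,f)=-2\lambda T_a(i\lambda),\qquad W(f^*,g)=2\lambda T_a(-i\lambda),\\
W(f^*,f)\,W(g^*,g)=-4\lambda^2Y_a(\lambda).
\end{gathered} \tag{3.3}
$$

As in [4, 6], the Plücker identity now yields

$$
|T_a(i\lambda)|^2=T_a(i\lambda)T_a(-i\lambda)=1+Y_a(\lambda). \tag{3.4}
$$

For the rest of this subsection $Q$ is a simple polynomial of degree $d$. We show that $T_a$ has no zeros in $\Lambda$.

**The imaginary axis.** Let $\lambda>0$, $u=u_a$ and $q(t)=F_a(w_0+it)$ with $w_0\in J_a$. Since $Q_a\dot q^2=-1$,

$$
\frac d{dt}(\bar uu')=\left(|u'|^2+\lambda^2|Q||u|^2\right)\bar{\dot q}.
$$

By (2.6) and (2.7), $\bar uu'\to0$ as $t\to\infty$. At $t=0$ we have $\operatorname{Im}(\bar uu')=\lambda T_a$. Hence, by (2.5),

$$
\lambda T_a(\lambda)=\int_0^\infty\left(|u'|^2+\lambda^2|Q||u|^2\right)\operatorname{Im}\dot q\,dt>0 .
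$$

This holds for all $a\in\bar A$. Thus $Y_a>0$, and (3.4) gives $|T_a|\ge1$ on the imaginary axis.

**Small $\lambda$.** For $\tau>0$ put $s=\tau^{-2/(d+2)}$. Then $T_a[Q](\tau\lambda)$ equals $T_a(\lambda)$ for the potential $\tau^2s^2Q(sq)$, which tends to a monomial $cq^d$ as $\tau\to0$. For the monomial, the same scaling shows that $T_a$ is constant on rays, hence constant. This constant has modulus at least one, by the previous step and (2.10). Applying (2.10) again, $T_a[Q](\lambda)$ tends to it as $\lambda\to0$ in $\Lambda$, uniformly on compact families of simple polynomials of degree $d$.

**Deformation.** Along a path of simple polynomials of degree $d$, the zeros of $T_a$ cannot cross the imaginary axis or approach $0$. By (2.9) they cannot approach $\infty$. The argument principle shows that their number is constant.

Suppose that $d$ is even and that $I_a$ is the central interval. We can then deform $Q$ to an even polynomial. For such a polynomial $Q_a(iy)>0$ for real $y$, and $F_a$ maps the perpendicular bisector of $J_a$ onto the imaginary axis. If $T_a(\lambda)=0$ with $\operatorname{Re}\lambda>0$, then $k(y)=u_a(iy)$ decays at both ends and solves $k''=\lambda^2Q_a(iy)k$. It follows that

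$$
\int|k'|^2dy+\lambda^2\int Q_a(iy)|k|^2dy=0 .
$$

This forces $\lambda^2<0$, a contradiction. The central $T_a$ therefore has no zeros, for every simple polynomial of even degree.

**A general interval.** Multiply $Q$ by $\prod_{j=1}^{l}(1-q/(jR))$, choosing $l$ and the sign of $R$ so that $I_a$ becomes central. Let $|R|\to\infty$. By (2.10) and Hurwitz's theorem, $T_a[Q]$ has no zeros, since it is not identically zero.

Consequently $\log|T_a|$ is a bounded harmonic function in the right half-plane, with boundary values given by (3.4). The Poisson formula on the positive axis and analytic continuation give

$$
\log T_a(\lambda)=\frac1\pi\int_0^\infty\frac{\lambda\,L_a(\mu)}{\lambda^2+\mu^2}\,d\mu=\int_{\mathbb R}\frac{L_a(\theta')}{\cosh(\theta-\theta')}\frac{d\theta'}{2\pi},\qquad\operatorname{Re}\lambda>0. \tag{3.5}
$$

Together with (2.8), this is the system of [4], and its solution $L$ is bounded.

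### 3.3 The TBA system

Write (1.1) as $L=\mathcal N(L)$, where

$$
\mathcal N(L)_a=\log\left(1+e^{(\mathsf KL)_a-m_ae^\theta}\right),\qquad(\mathsf KL)_a(\theta)=\int_{\mathbb R}\frac{L_{a-1}+L_{a+1}}{\cosh(\theta-\theta')}\frac{d\theta'}{2\pi}
$$

for $a\in A$. The map $\mathcal N$ increases with $L$ and decreases with the masses. We call a measurable $M\ge0$ a supersolution if $M\ge\mathcal N(M)$ on $A$.

Let $L'$ be a bounded solution on a finite interval $A'\subset A$, with masses $m_a'\ge m_a$. Then $L'\le M$ for every supersolution $M$. To see this, put $d_a=\sup_\theta(L'_a-M_a)_+$. The function $\log(1+e^x)$ is increasing with slope below one, and the kernel has integral $1/2$. So $2d_a\le d_{a-1}+d_{a+1}$ on $A'$, while $d_a=0$ outside $A'$. Hence $d=0$.

Now let $Q$ be any admissible potential, approximated as in (3.1). The comparison shows that $L^{[n]}$ increases with $n$ and lies below every supersolution of the system of $Q$. By (2.10), its limit is the function $L$ defined from $Q$ in section 2.3. Monotone convergence proves (3.5) for $Q$ when $\lambda>0$. In particular $\int L_a(1+\mu^2)^{-1}d\mu$ is finite, and dominated convergence gives (3.5) for $\operatorname{Re}\lambda>0$. The bound $|T_a|\ge1$ on the imaginary axis also survives the limit.

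Finally, the iterates $\mathcal N^k(0)$ increase to a solution lying below $L$. Since $L$ lies below every solution, the two coincide. We conclude:

*For every admissible potential, the $T_a$ have no zeros in $\Lambda$ and satisfy (3.5). The exact periods solve (1.1) for $a\in A$. The corresponding $L$ lies below every supersolution and is the increasing limit of the iteration started at zero.*

### 3.4 Uniqueness

Choose the labels so that $0<m_0<\infty$, and place $(a,\theta)$ at the point $z=\theta+i\pi a/2$. Then $\mathsf K$ is the Poisson average over the boundary of the horizontal strip of width $\pi$ centred at $z$. For the functions of polynomial growth used below, Green's formula in this strip reads

$$
(\mathsf KH-H)(z)=\frac1{2\pi}\int_{|\operatorname{Im}(\zeta-z)|<\pi/2}\log\left|\coth\frac{\zeta-z}2\right|\,\Delta H(d\zeta). \tag{3.6}
$$

For $0<\nu<1/2$, take

$$
H_0(z)=\operatorname{Re}(-z)^\nu-\tfrac12\cos(\pi\nu)|z|^\nu\ \ge\ \tfrac12\cos(\pi\nu)|z|^\nu .
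$$

Its Laplacian is a negative multiple of $|z|^{\nu-2}$, plus the measure $2\nu\sin(\pi\nu)x^{\nu-1}dx$ on the positive axis. This measure enters (3.6) only for $a=0$. There its contribution is bounded, and is $O(e^\theta)$ as $\theta\to-\infty$. Hence there are constants $c_1,c_2,R>0$ such that, with $\ell=\{a=0,\ \theta\ge-R\}$,

$$
\mathsf KH_0-H_0\le c_1\ \text{ on }\ell,\qquad \mathsf KH_0-H_0\le-c_2(1+|z|)^{\nu-2}\ \text{ off }\ell. \tag{3.7}
$$

Omitting the nodes outside $A$ only improves these inequalities.

We first bound the minimal solution. Let $H(z)=C+H_0(z-\theta_0)$, where $\theta_0>0$ satisfies $m_0e^{\theta_0-R}\ge c_1+\log2$. On $\ell+\theta_0$ we have $\mathcal N(H)\le\log(1+e^H/2)\le H$, provided $C\ge\log2$. Elsewhere it suffices that $e^{-H}+e^{\mathsf KH-H}\le1$. By (3.7) this holds for large $C$, since $e^{-H_0}$ decays faster than any power. So $H$ is a supersolution, and

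$$
L_a(\theta)=O(1+|z|^\nu)\qquad\text{for every }\nu>0. \tag{3.8}
$$

Next, let $M$ be a solution that is $O(1+|z|^{\nu'})$, with $0<\nu'<\nu<1/2$. The difference $D=M-L$ is continuous and non-negative. By convexity of $\log(1+e^x)$,

$$
D\le\kappa\,\mathsf KD,\qquad\kappa=1-e^{-M}<1 .
$$

On $\ell$ the mass term makes $M$ bounded, so $\kappa$ stays away from one there. By (3.7), $H=C+H_0$ then satisfies $\kappa\,\mathsf KH<H$ everywhere if $C$ is large. Suppose $D\ne0$. The ratio $D/H$ tends to zero at infinity, so it attains a maximum $p>0$. At that point $pH=D\le p\,\kappa\,\mathsf KH<pH$, which is absurd. Therefore:

*The exact periods give the only solution of (1.1) with $L_a(\theta)=O((1+|a|+|\theta|)^\nu)$ for some $\nu<1/2$.*

We show in section 4.1 that the exponent cannot be improved.

### 3.5 Borel resummation

Suppose both ends of $I_a$ are simple zeros, so that $m_{a\pm1}>0$. Put $\mathcal L=L_{a-1}+L_{a+1}$ and $m=\min(m_{a-1},m_{a+1})$. If $m=\infty$ then $\mathcal L=0$. Otherwise (1.1) and (3.8) show that $\mathcal L(\mu)$ is integrable at $0$ and is $O(\mu e^{-m\mu})$ at infinity. By (3.5),

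$$
\hbar\epsilon_a=m_a-\frac1\pi\int_0^\infty\frac{\mathcal L(\mu)\,d\mu}{\lambda^2+\mu^2}.
$$

Appendix A shows that the asymptotic series of the left side is (2.4). Expanding the right side gives $m_a^{(n)}=\frac{(-1)^n}\pi\int\mu^{2n-2}\mathcal L\,d\mu$. The Borel transform of $\Pi_a$ is therefore

$$
\widehat\Pi_a(\xi)=m_a+\sum_{n\ge1}\frac{m_a^{(n)}\xi^{2n}}{(2n)!}=m_a-\frac1\pi\int_0^\infty\frac{1-\cos\mu\xi}{\mu^2}\,\mathcal L(\mu)\,d\mu .
$$

It is holomorphic for $|\operatorname{Im}\xi|<m$ and is $O(1+\xi^2)$ on the real axis. Since $\lambda\int_0^\infty e^{-\lambda\xi}(1-\cos\mu\xi)\,d\xi=\mu^2/(\lambda^2+\mu^2)$, we obtain

$$
s(\Pi_a)(\hbar):=\frac1\hbar\int_0^\infty e^{-\xi/\hbar}\,\widehat\Pi_a(\xi)\,d\xi=\hbar\epsilon_a,\qquad\operatorname{Re}\hbar>0. \tag{3.9}
$$

This completes the proof of the three statements of section 1.

## 4 Example 1: the Gaussian potential

### 4.1 General aspects

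A potential that decays along the real axis has a massless tail. For the Kondo potentials $e^{2q}\prod_j(1+g_jq)$ of [15], with real non-zero $g_j$, the chain is half-infinite. Section 3 proves the TBA equations for their Wronskians and fixes the boundary condition at the end of the tail.

The extreme case is $Q=e^{-q^2}$. Here $A=\mathbb Z$, $m_0=2\sqrt{2\pi}$, and all other masses vanish. Rescaling $Q$ gives any other value of $m_0$. We denote the Gaussian functions by $L^{\rm G}$ and $T^{\rm G}$.

This system has a second solution, whose growth exponent is exactly $1/2$. Let $H_1=\sqrt\pi\,m_0\operatorname{Re}(-z)^{1/2}$. Its Laplacian is the measure $\sqrt\pi\,m_0\,x^{-1/2}dx$ on the positive axis, where $H_1$ vanishes. By (3.6), $\mathsf KH_1=H_1$ for $a\ne0$. For $a=0$ and $\theta\le0$, the inequality $\log\coth(y/2)\ge2e^{-y}$ gives $\mathsf KH_1-H_1\ge m_0e^\theta$. Hence $\mathcal N(H_1)\ge H_1$ everywhere.

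On the other hand, $H_0+H_1$ satisfies (3.7) with new constants. As in section 3.4, $C+(H_0+H_1)(z-\theta_0)$ is a supersolution, and it lies above $H_1(z)$. The iterates $\mathcal N^k(H_1)$ therefore increase to a solution that is $O(1+|z|^{1/2})$. It lies above $H_1$, so by (3.8) it is not $L^{\rm G}$.

We also need the first quantum correction. For $Q=e^{-q^2}$ one finds $U_0=-e^{q^2}(\frac12+\frac14q^2)$. On the line $w=it$ we have $q=iy$ and $dt=e^{y^2/2}dy$, so $\int U_0\,dt=-\sqrt{2\pi}/4$. Equations (3.5) and (A.1) then give

$$
\frac1\pi\int_0^\infty L_0^{\rm G}\,d\mu=\lim_{\lambda\to\infty}\lambda\log T_0^{\rm G}=\frac{\sqrt{2\pi}}8=\frac\pi{2m_0}. \tag{4.1}
$$

By scaling, the last expression is valid for any $m_0$. In the normalization of [4], it says that the effective central charge is $3$.

### 4.2 Sharp bounds on quantum corrections

Let $Q$ be any potential with $0<m_a<\infty$. The Gaussian solution with mass $m_a$, centred at the node $a$, is a supersolution of the system of $Q$. Hence

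$$
\log\left(1+e^{-m_a\mu}\right)\le L_a(\mu)\le L_0^{\rm G}(\mu).
$$

The left side is the solution for the harmonic oscillator, whose $T$-function is known in closed form [15, eqs. (3.10), (3.22)]. With $x=m_a/(2\pi\hbar)$, equations (3.5) and (4.1) give, for every $\hbar>0$,

$$
\frac{\sqrt{2\pi}\,x^xe^{-x}}{\Gamma(x+\frac12)}\ \le\ T_a\ \le\ T_0^{\rm G}\ \le\ e^{1/(4x)}. \tag{4.2}
$$

The harmonic oscillator and the Gaussian are thus the two extremal potentials. By (4.1) and (2.10), the constant $1/4$ cannot be lowered, even among simple polynomials.

For a period between simple turning points, (3.9) and (4.2) imply

$$
0\le m_a-s(\Pi_a)(\hbar)\le\frac{\pi\hbar^2}2\left(\frac1{m_{a-1}}+\frac1{m_{a+1}}\right).
$$

The full quantum correction is controlled by the two adjacent classical periods, whatever the rest of the potential looks like.

## 5 Example 2: periodic potentials

### 5.1 General aspects

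A real trigonometric sum with only real zeros is a potential, by Hadamard's theorem. An example is

$$
Q=\cos q+b\cos\omega q-E,\qquad0<\omega\le1,\quad|b|+|E|<1 .
$$

Rouché's theorem, comparing $Q$ with $\cos q$, gives exactly one zero in each strip $k\pi<\operatorname{Re}q<(k+1)\pi$ and none on the boundaries. By symmetry this zero is real. The potential is periodic for rational $\omega$ and quasi-periodic otherwise.

For any potential with $A=\mathbb Z$, the TBA solution determines the transfer matrices of (2.1). Fix $\lambda>0$. The boundary value of (3.5) is $T_a(-i\lambda)=\sqrt{1+Y_a}\,e^{i\vartheta_a}$, where

$$
\vartheta_a={\rm P}\!\int_{\mathbb R}\frac{L_a(\theta')}{\sinh(\theta-\theta')}\frac{d\theta'}{2\pi}.
$$

For odd $j$ we put $\Phi_j=m_j\lambda+\vartheta_{j-1}+\vartheta_{j+1}$. This is the expression used in [4] for the median-resummed period of a well, divided by $\hbar$.

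For odd $j$, the functions $\hat u_j=T_j^{-1/2}u_j$ and $\hat v_j=T_j^{-1/2}v_j$ form a basis of solutions of (2.1). Let $a$ be even. Computing the expansion coefficients as Wronskians, with (3.2) and (3.3), we find

$$
\hat u_{a-1}=Y_a^{-1/2}e^{i\lambda\beta_{a-1}}\left(T_a(-i\lambda)\,e^{-i\lambda\alpha_{a+1}}\,\hat u_{a+1}+i\,e^{i\lambda\alpha_{a+1}}\,\hat v_{a+1}\right).
$$

Let $\mathsf R(x)=\operatorname{diag}(e^{ix},e^{-ix})$ and $\Psi_j=\mathsf R(\frac12\vartheta_{j-1}-\lambda\alpha_j)\,(\hat u_j,\hat v_j)^{T}$. The last relation and its conjugate become

$$
\Psi_{a-1}=\mathsf R\left(\tfrac12\Phi_{a-1}\right)\mathsf B_a\,\Psi_{a+1},\qquad\mathsf B_a=\begin{pmatrix}\sqrt{1+e^{\epsilon_a}}&ie^{\epsilon_a/2}\\-ie^{\epsilon_a/2}&\sqrt{1+e^{\epsilon_a}}\end{pmatrix}. \tag{5.1}
$$

This has the form of the exact WKB barrier formula [1, 2]. Here it holds for every $\hbar>0$, with all entries given by (1.1).

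### 5.2 Hill's equation

Suppose $Q$ has period $\varpi$, with $2N>0$ zeros per period. The masses are then $2N$-periodic, and so is the minimal solution. The system (1.1) closes on a cycle of $2N$ nodes.

The vector $\Psi_j$ does not depend on the origin of $w$, so $\Psi_{j+2N}(q+\varpi)=\Psi_j(q)$. The product of the matrices (5.1) over a period is therefore the monodromy, and the Bloch momentum $k$ satisfies

$$
2\cos k\varpi=\operatorname{tr}\prod_{n=1}^N\mathsf R\left(\tfrac12\Phi_{2n-1}\right)\mathsf B_{2n}. \tag{5.2}
$$

The energy $E$ lies in the spectrum exactly when this trace lies in $[-2,2]$.

For one well per period we get $\cos k\varpi=\sqrt{1+e^{\epsilon_2}}\cos(\Phi_1/2)$, the form familiar from the exact WKB analysis of the cosine potential [25]. For two wells,

$$
\cos k\varpi=\sqrt{(1+e^{\epsilon_2})(1+e^{\epsilon_4})}\,\cos\frac{\Phi_1+\Phi_3}2+e^{(\epsilon_2+\epsilon_4)/2}\cos\frac{\Phi_1-\Phi_3}2 .
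$$

Equations (1.1) and (5.2) answer the question of [14] for trigonometric polynomials, at all energies where the turning points are real.

## 6 Conclusions and outlook

We have identified the admissible Laguerre–Pólya potentials, modulo affine changes of variable, with the systems (1.1) with non-negative masses. Under this identification the exact WKB periods are the minimal solution. The monotonicity of the TBA equations then becomes a comparison principle between different potentials, of which (4.2) is one consequence.

Our arguments use the reality of the turning points, first in (2.5) and then in the positivity of the $Y_a$. We make no claim about complex turning points, and it would be interesting to understand wall-crossing on an infinite chain.

The non-minimal solutions also deserve a classification. We expect the one found in section 4.1 to come from a term of order $\hbar^2$ in the potential, but we have not proved this. Finally, (5.1) expresses a quasi-periodic Schrödinger cocycle through a monotone integral equation, which may be useful for estimating Lyapunov exponents.

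## A Asymptotic expansion of the exact periods

Let $m_b>0$ and $w_0\in J_b$. The WKB differential is covariant under the substitution of section 2.3. Thus $P_b\,dq=\hat P\,dw$, where

$$
\hat P^2=1-\lambda^{-2}U_b+\lambda^{-2}\hat P^{1/2}\big(\hat P^{-1/2}\big)'',\qquad\hat P=1+\sum_{n\ge1}\hat p_n\lambda^{-2n},\qquad\hat p_1=-\tfrac12U_b .
$$

Each $\hat p_n$ is a differential polynomial in $U_b$ of weight $2n$, where $U_b$ has weight two and $\partial_w$ has weight one. By (2.6) and Cauchy's estimates, $\hat p_n=O(\delta^{-2n})$.

Let $\hat P_N$ be the truncation at $n=N$. For large positive $\lambda$, on the half-line $w_0+i\mathbb R_+$, put

$$
\phi_N=\hat P_N^{-1/2}\exp\Big(i\lambda w-i\lambda\int_w^{w+i\infty}(\hat P_N-1)\,dw'\Big).
$$

This function solves the equation for $\phi$ with $U_b$ changed by $O(\lambda^{-2N}\delta^{-2N-2})$. It has the same normalization at infinity as $e^{i\lambda w}h$. Since $\operatorname{Re}\hat P_N>0$, the Volterra equation for their ratio has a kernel of size $O(1/\lambda)$, as in [26]. The ratio is therefore $1+O(\lambda^{-2N-1})$, and its derivative is $O(\lambda^{-2N})$. Evaluating the Wronskian at $w_0$ gives

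$$
\log T_b\sim\lambda\int_{\mathbb R}\big(\hat P(w_0+it)-1\big)\,dt=-i\lambda\int_{\Gamma_b}\big(P_b-Q_b^{1/2}\big)\,dq. \tag{A.1}
$$

Here $\Gamma_b=F_b(w_0+i\mathbb R)$ crosses $I_b$ upwards. The leading term is $-\frac1{2\lambda}\int U_b\,dt$.

Now suppose that both ends of $I_a$ are simple zeros, and apply (A.1) to $b=a\pm1$. On $\mathbb H$ we have $P_{a\pm1}(q,\lambda)=\pm iP_a(q,i\lambda)$. Each coefficient of the integrand is $O(\delta^{-2})$ in the flat coordinates. We may therefore rotate the upper ends of $\Gamma_{a\pm1}$ into the quadrants shared with the chart $a$. There we join them by a horizontal segment, whose contribution vanishes as its height grows. The lower ends are joined by reflection.

This turns $\Gamma_{a-1}-\Gamma_{a+1}$ into $\gamma_a$. Using (2.8) and (2.4), we obtain

$$
\epsilon_a=m_a\lambda-\log T_{a-1}-\log T_{a+1}\sim m_a\lambda+\lambda\oint_{\gamma_a}\big(P_a(q,i\lambda)-Q_a^{1/2}\big)\,dq=\frac{\Pi_a(\hbar)}\hbar .
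$$
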